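\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D^b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
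\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\rH}{\mathrm H}
\newcommand{\cExt}{\mathcal E\!\mathit{xt}}
\newcommand{\cHom}{\mathrm R\mathcal H\!\mathit{om}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ob}{\mathsf{ob}}

\title{Derived thickenings and $\bbP^\infty$-objects of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\bbP^{\infty,q}$-object is an object whose Ext-algebra is a polynomial ring on one generator of degree $q$. Kuznetsov and Shinder found such objects on nodal varieties for $q=1,2$, and showed that no other degree occurs on a smoothable projective variety. We construct $\bbP^{\infty,q}$-objects for every $q$ on normal projective varieties with local complete intersection singularities, and prove that on a projective local complete intersection they can generate an admissible subcategory only if $q\le 2$. The construction embeds the derived category of any quotient stack of a projective scheme by a finite group into that of a projective scheme. It rests on exceptional sheaves which are invariant under a free group action, obtained by pushing forward an obstructed line bundle. An appendix collects the facts we need from derived algebraic geometry.
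\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a singular projective variety $X$, an object of the bounded derived category of coherent sheaves $\cD(X)$ can have self-extensions in infinitely many degrees, and one would like to know which graded algebras arise in this way. The first case to consider is a polynomial ring in one variable. Following Kuznetsov and Shinder \cite[Definition 1.7]{KS}, we call $P\in\cD(X)$ a \emph{$\bbP^{\infty,q}$-object}, for $q\ge1$, if there is an isomorphism of graded algebras
\[
\Ext^\bullet(P,P)\simeq\bbC[\theta],\qquad \deg\theta=q.
\]
These are infinite analogues of the $\bbP^n$-objects of Huybrechts and Thomas \cite{HT}. The category $\langle P\rangle$ generated by such an object is called a categorical ordinary double point.

Categorical ordinary double points are the basic examples in the theory of absorption of singularities developed in \cite{KS}. Under suitable global assumptions, a node gives rise to a $\bbP^{\infty,1}$-object in even dimension and to a $\bbP^{\infty,2}$-object in odd dimension, and in both cases $\langle P\rangle$ is admissible. Kuznetsov and Shinder also prove that there are no $\bbP^{\infty,q}$-objects with $q\ge3$ on a variety which has a smoothing with smooth total space; see the discussion after \cite[Definition 1.7]{KS}. This leaves open whether such objects exist on any projective variety. Obstructions to related decompositions are studied in \cite{KPS,KKP}, and absorptions of many cone singularities have recently been constructed by Kalck and Pavic \cite{KP}, but as far as we know no example has been found for any $q\ge3$.

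In this paper we show that all degrees occur. For local complete intersections (lci) we also determine the degrees in which $\langle P\rangle$ can be admissible.

\begin{thm}[See Theorem \ref{thm:exist} and Corollary \ref{cor:adm}]
\label{thm:intro1}
For every $q\ge1$ there is a normal, rational, projective lci variety carrying a coherent sheaf which is a $\bbP^{\infty,q}$-object.

On the other hand, if $P$ is a $\bbP^{\infty,q}$-object on any projective lci scheme, and $\langle P\rangle$ is left or right admissible, then $q\le2$.
\end{thm}

On a stack there is an obvious example, namely the residue field on the quotient of $\Spec\bbC[z]/(z^2)$ by $\mu_q$. The difficulty is to transport it to a scheme. Bergh, Lunts and Schn\"urer \cite{BLS} showed that the derived category of a \emph{smooth} proper Deligne--Mumford stack is an admissible subcategory of that of a smooth projective variety. Our second result says what survives of this for singular global quotients.

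\begin{thm}[See Theorem \ref{thm:stack} and Corollary \ref{cor:adm}]
\label{thm:intro2}
Let a finite group $G$ act on a projective scheme $Z$. Then there is a projective scheme $X$ and a fully faithful functor
\[
\cD([Z/G])\to\cD(X)
\]
taking sheaves to sheaves. If $Z$ is lci, then $X$ can be taken to be an lci variety. However, there are lci schemes $Z$ for which $\cD([Z/G])$ has no admissible embedding into the derived category of a projective lci scheme.
\end{thm}

Here is the idea of the construction. Suppose that $G$ acts freely on a projective scheme $\wt W$, and that $\wt E$ is an equivariant sheaf with $\Ext^\bullet(\wt E,\wt E)=\bbC$. Then $-\boxtimes\wt E$ embeds $\cD([Z/G])$ into the derived category of the scheme $(Z\times\wt W)/G$. For $G\neq1$ no perfect complex has this property, since $\chi(\wt E,\wt E)$ would be divisible by $|G|$. Nevertheless, we prove in Theorem \ref{thm:free} that such a sheaf exists for every $G$.

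We obtain it from a principle due to Huybrechts and Thomas \cite[Proposition 1.4]{HT}, which also underlies \cite[Theorem 1.8]{KS}: when an obstructed object is pushed forward to the total space of a deformation, the obstruction class cancels some of its self-extensions. We apply this to a deformation whose parameter has cohomological degree $-1$, and to a line bundle with Ext-algebra $\bbC\oplus\bbC\xi$, where $\deg\xi=3$. This algebra has Euler characteristic zero, so it is compatible with a free group action. Pushing forward adjoins a polynomial generator $\eta$ of degree $2$, and the obstruction produces the differential
\[
d(\eta^n)=n\eta^{n-1}\xi.
\]
The result is the de Rham complex of the affine line, whose cohomology is $\bbC$. The total space is a derived scheme, and we return to ordinary schemes with the blow-ups of Khan and Rydh \cite{KR,Kha}.

\subsection*{Conventions}
The ground field is $\bbC$, schemes are of finite type, and varieties are integral. A scheme is an ordinary one unless it is called derived. For a derived scheme or a stack $X$, we again write $\cD(X)$ for the category of complexes with bounded coherent cohomology. Gradings are cohomological, and pullbacks, pushforwards and tensor products are derived. An object $E$ is \emph{exceptional} if $\Ext^\bullet(E,E)=\bbC$; it need not be perfect. We write $\langle E\rangle$ for the thick subcategory it generates. A triangulated subcategory is left or right admissible if its inclusion has a left or right adjoint.

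\section{Derived thickenings and exceptional sheaves}
\label{sec:thick}

This section contains the basic computation. Throughout, $Y$ is a projective scheme, $\bbL_Y$ is its cotangent complex, and $\cT_Y$ is the sheaf of derivations of $\cO_Y$. Background on square-zero extensions is in Appendix \ref{app}.

\subsection{Thickenings and obstructions}

A class $\kappa\in\rH^2(Y,\cT_Y)$ defines a morphism
\[
\bbL_Y\to\Omega_Y\xrightarrow{\kappa}\cO_Y[2],
\]
and hence a square-zero extension $j:Y\hookrightarrow Y_\kappa$ by $\cO_Y[1]$. The derived scheme $Y_\kappa$ has classical truncation $Y$, and there is a triangle
\begin{equation}
\label{eq:tri}
j_*\cO_Y[1]\to\cO_{Y_\kappa}\to j_*\cO_Y\xrightarrow{\eta_0}j_*\cO_Y[2].
\end{equation}
On an affine open $U\subset Y$ the class $\kappa$ vanishes, so the extension splits:
\begin{equation}
\label{eq:split}
Y_\kappa|_U\simeq U\times\Spec\Lambda,\qquad \Lambda=\bbC[\varepsilon]/(\varepsilon^2),\quad\deg\varepsilon=-1.
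\end{equation}
Note that $\Spec\Lambda$ is the derived zero locus of the zero function on a point. So if $Y$ is lci of pure dimension $d$, then $Y_\kappa$ is quasi-smooth of virtual dimension $d-1$.

\begin{dfn}
Let $L$ be a line bundle on $Y$ with transition functions $g_{ab}$, and let $c_1(L)\in\rH^1(Y,\Omega_Y)$ be the class of the cocycle $dg_{ab}/g_{ab}$. The \emph{obstruction class} of $L$ is the contraction
\[
\ob_\kappa(L):=\kappa\cdot c_1(L)\in\rH^3(Y,\cO_Y).
\]
\end{dfn}

By Example \ref{exa:lift}, $L$ extends to a line bundle on $Y_\kappa$ if and only if $\ob_\kappa(L)=0$.

\subsection{Pushing forward an obstructed line bundle}

\begin{prop}
\label{prop:key}
Assume that $\rH^\bullet(Y,\cO_Y)\simeq\bbC\oplus\bbC[-3]$, and let $L$ be a line bundle on $Y$ with $\ob_\kappa(L)\ne0$. Then:
\begin{enumerate}
\item $j_*L\in\cD(Y_\kappa)$ is exceptional;
\item $\Ext^\bullet(j_*L,j_*L\otimes\tau)=0$ for every line bundle $\tau$ on $Y_\kappa$ with $\rH^\bullet(Y,j^*\tau)=0$.
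\end{enumerate}
\end{prop}

\begin{proof}
We begin with the local Ext-sheaves. The standard periodic resolution of $\bbC$ over $\Lambda$ shows that $\Ext^\bullet_\Lambda(\bbC,\bbC)$ is a polynomial ring, generated by the connecting morphism of the triangle $\bbC[1]\to\Lambda\to\bbC$. By \eqref{eq:split} it follows that
\[
\cExt^\bullet(j_*\cO_Y,j_*\cO_Y)=\cO_Y[\eta_0].
\]
A local trivialisation of $L$ carries $\eta_0$ to a local section of $\cExt^2(j_*L,j_*L)$. Changing the trivialisation conjugates this section by a unit of $\cO_Y=\cH^0(\cO_{Y_\kappa})$, and such units are central. The local sections therefore glue to a global section $\eta$, and we obtain
\begin{equation}
\label{eq:localext}
\cExt^\bullet(j_*L,j_*L)=\cO_Y[\eta],\qquad\deg\eta=2,
\end{equation}
as sheaves of graded algebras. In particular, each sheaf $\cExt^b(j_*L,j_*L\otimes\tau)$ is either zero or $j^*\tau$, and (2) follows from the local-to-global spectral sequence.

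For (1), let $\xi$ span $\rH^3(Y,\cO_Y)$. The local-to-global spectral sequence is multiplicative, and reads
\[
E_2=\bbC[\eta]\oplus\bbC[\eta]\xi\ \Longrightarrow\ \Ext^\bullet(j_*L,j_*L).
\]
Its only possible differentials are $d_3:E_3^{0,2n}\to E_3^{3,2n-2}$. Write $d_3(\eta)=c\,\xi$ with $c\in\bbC$.

We claim that $c\ne0$. Otherwise $\eta$ lifts to a morphism $\wt\eta:j_*L\to j_*L[2]$, and we can form $\wt L=\cone(\wt\eta)[-1]$. On an affine open $U$, the group $\Ext^2$ is the space of sections of $\cExt^2$. So if $L$ is trivial on $U$, then $\wt\eta|_U$ is identified with $\eta_0|_U$, and \eqref{eq:tri} gives $\wt L|_U\simeq\cO_{Y_\kappa}|_U$. Hence $\wt L$ is a line bundle on $Y_\kappa$ with $j^*\wt L\simeq\cH^0(\wt L)\simeq L$. This contradicts $\ob_\kappa(L)\neq0$.

By the Leibniz rule, $d_3(\eta^n)=nc\,\eta^{n-1}\xi$. Thus $d_3$ maps $\eta\,\bbC[\eta]$ isomorphically onto $\bbC[\eta]\xi$, and only the identity survives.
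\end{proof}

\begin{exa}
\label{exa:cy}
Let $Y$ be a smooth projective threefold with $\omega_Y\simeq\cO_Y$, $\rH^1(Y,\cO_Y)=0$ and Picard rank at least two. Choose an ample line bundle $H$, and a line bundle $L$ whose class is not proportional to that of $H$. The pairing between $\rH^2(Y,\cT_Y)$ and $\rH^1(Y,\Omega_Y)$ is perfect, so there is a class $\kappa$ with $\ob_\kappa(H)=0$ and $\ob_\kappa(L)\ne0$. Then $H$ extends to $Y_\kappa$, and $j_*L$ is exceptional.
\end{exa}

\section{Exceptional sheaves and free actions}
\label{sec:free}

Our next goal is to make Proposition \ref{prop:key} compatible with a free group action, and then to remove the derived structure. We need cyclic groups of every order, so in place of the threefolds of Example \ref{exa:cy} we use a threefold with normal crossings. In \S\ref{sec:lens} and \S\ref{sec:embed} we fix $q\ge1$ and put $G=\mu_q$.

\subsection{An algebraic lens space}
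\label{sec:lens}

The construction imitates the decomposition of a lens space into two solid tori. For normal crossing varieties with prescribed topology in general, see \cite{KK}.

Let $C$ be an elliptic curve on which $G$ acts faithfully by translations.

\begin{lem}
\label{lem:surface}
There is an equivariant closed immersion of $C$ into a smooth projective rational surface $T$ with an action of $G$.
\end{lem}

\begin{proof}
By Kummer theory, $\bbC(C)=\bbC(C)^G(y)$ for a non-constant function $y$ on which $G$ acts by a character. Let $x$ be a primitive element for the finite extension $\bbC(y^q)\subset\bbC(C)^G$. Then $(x,y):C\to\bbP^1\times\bbP^1$ is birational onto its image, and it is equivariant when $G$ scales the second coordinate. Blow up the set of singular points of the image, which is $G$-stable, and repeat until the strict transform is smooth.
\end{proof}

Consider the normal crossing divisor
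\[
\wt Y=(C\times T)\cup(T\times C)\subset T\times T.
\]
The diagonal action of $G$ on $\wt Y$ is free. The quotient $Y=\wt Y/G$ is a projective normal crossing threefold, with two smooth components $Y_1$ and $Y_2$ meeting along the abelian surface $A=(C\times C)/G$. Each character $\chi$ of $G$ defines a line bundle $\tau_\chi$ on the base of any $G$-torsor, and in particular on $Y$.

\begin{prop}
\label{prop:lens}
The threefold $Y$ has the following properties.
\begin{enumerate}
\item $\rH^\bullet(Y,\cO_Y)\simeq\bbC\oplus\bbC[-3]$, and $\rH^\bullet(Y,\tau_\chi)=0$ for $\chi\neq1$.
\item There are line bundles $H$ and $L$ on $Y$, with $H$ ample, and a class $\kappa\in\rH^2(Y,\cT_Y)$ such that $\ob_\kappa(H)=0$ and $\ob_\kappa(L)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the sequence
\begin{equation}
\label{eq:mv}
0\to\cO_Y\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_A\to0
\end{equation}
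and its pullback to $\wt Y$. Since $T$ is rational, the structure sheaves of $C\times T$ and $T\times C$ have no cohomology above degree one. By the K\"unneth formula, the restriction map
\[
\rH^1(C\times T,\cO)\oplus\rH^1(T\times C,\cO)\to\rH^1(C\times C,\cO)
\]
is an isomorphism. So the only higher cohomology of $\cO_{\wt Y}$ is $\rH^3(\wt Y,\cO)\simeq\rH^2(C\times C,\cO)$. The group $G$ acts trivially on this line, because it acts on $C\times C$ by translations. Taking isotypic components proves (1). It also shows that the connecting map
\[
\delta:\rH^2(A,\cO_A)\to\rH^3(Y,\cO_Y)
\]
of \eqref{eq:mv} is an isomorphism.

For (2), let $H$ be any ample line bundle on $Y$. Let $L$ be the pullback of an ample line bundle under the morphism $Y\to T/G$ induced by the first projection. Then $L|_A$ is pulled back from a line bundle of positive degree on $C/G$. Its class in $\rH^1(A,\Omega_A)$ is non-zero and has square zero, so it is linearly independent of the class of $H|_A$. As $\omega_A$ is trivial, the pairing
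\[
\rH^1(A,\cT_A)\otimes\rH^1(A,\Omega_A)\to\rH^2(A,\cO_A)
\]
is perfect. Hence there is $v\in\rH^1(A,\cT_A)$ with $v\cdot c_1(H|_A)=0$ and $v\cdot c_1(L|_A)\neq0$.

A derivation of $\cO_Y=\cO_{Y_1}\times_{\cO_A}\cO_{Y_2}$ amounts to a pair of vector fields on $Y_1$ and $Y_2$ which are tangent to $A$ and agree there. This gives an exact sequence
\begin{equation}
\label{eq:mvt}
0\to\cT_Y\to\cT_{Y_1}(-\log A)\oplus\cT_{Y_2}(-\log A)\to\cT_A\to0.
\end{equation}
Let $\kappa$ be the image of $v$ under its connecting map. For any line bundle $N$ on $Y$, with transition functions $g_{ab}$ on an affine cover, cup product with $dg_{ab}/g_{ab}$ maps the \v Cech complexes of \eqref{eq:mvt} to those of \eqref{eq:mv}, compatibly with both sequences. Therefore
\[
\ob_\kappa(N)=\pm\,\delta\big(v\cdot c_1(N|_A)\big),
\]
and (2) follows because $\delta$ is injective.
\end{proof}

\subsection{Embedding the thickening}
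\label{sec:embed}

Fix $H$, $L$ and $\kappa$ as in Proposition \ref{prop:lens}. We embed $Y_\kappa$ in a smooth variety to which the torsor $\wt Y\to Y$ extends. This is the Godeaux--Serre construction \cite{Ser}, carried out with hypersurfaces through a given subscheme as in \cite{KA}.

\begin{lem}
\label{lem:embed}
There is a smooth projective variety $M$ of dimension $7$, a $G$-torsor $\wt M\to M$, and a closed immersion $Y_\kappa\hookrightarrow M$ such that $\wt M$ restricts to the torsor $\wt Y$ over $Y$.
\end{lem}

\begin{proof}
Replacing $H$ by a power, we may assume that its pullback $\wt H$ to $\wt Y$ is very ample, and that
\begin{equation}
\label{eq:serre}
\rH^i(\wt Y,\wt H^{m})=0\qquad\text{for all } i,m\ge1.
\end{equation}
Put $V=\rH^0(\wt Y,\wt H)^\vee\oplus\bbC[G]^{\oplus8}$, and let $\bbP^n$ be the space of lines in $V$. Then $\wt Y$ embeds equivariantly in $\bbP^n$, and $\cO(1)$ restricts to $\wt H$ as an equivariant line bundle. For $g\ne1$, every eigenspace of $g$ in $V$ has codimension at least $8$. So the locus $\Sigma\subset\bbP^n$ of points with non-trivial stabiliser has dimension at most $n-8$. It is disjoint from $\wt Y$, so $Y$ is a closed subscheme of $\bbP^n/G$ contained in the smooth open subset $(\bbP^n\setminus\Sigma)/G$.

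Choose $m\geq1$ such that $\cO(m)$ descends to a line bundle $N$ on $\bbP^n/G$ for which $\cI_Y\otimes N$ is globally generated. Let $M$ be the zero scheme of $n-7$ general sections of $\cI_Y\otimes N$. By Bertini's theorem, $M$ misses $\Sigma/G$ and is smooth of dimension $7$ away from $Y$.

At a point of $Y$, the embedding dimension of $Y$ is at most $4$. The differentials of the sections of $\cI_Y\otimes N$ at this point therefore span a space of dimension at least $n-4$. Linear dependence of $n-7$ vectors in such a space is a condition of codimension at least $4$. Since $\dim Y=3$, a general $M$ is smooth of dimension $7$ along $Y$ as well. Its preimage $\wt M\subset\bbP^n$ is a smooth complete intersection, hence connected, and $G$ acts freely on it.

It remains to extend the inclusion $Y\subset M$ to $Y_\kappa$. The variety $M$ is the quotient of the punctured affine cone over $\wt M$ by $G\times\bbG_m$, so there is a smooth morphism
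\[
M\to\cS:=BG\times B\bbG_m.
\]
Its restriction to $Y$ classifies the pair $(\wt Y,H)$, and extends to $Y_\kappa$ by Example \ref{exa:lift}. Let $\cK$ be the relative tangent bundle of $M\to\cS$, and $\wt\cK$ its pullback to $\wt M$. The Jacobian matrix of the equations of the cone gives an exact sequence
\[
0\to\wt\cK\to V\otimes\cO_{\wt M}(1)\to\cO_{\wt M}(m)^{\oplus(n-7)}\to0.
\]
By \eqref{eq:serre} we get $\rH^2(Y,\cK|_Y)=\rH^2(\wt Y,\wt\cK|_{\wt Y})^G=0$. Proposition \ref{prop:lift}(2) now provides an extension $Y_\kappa\to M$. It is a closed immersion, since this property depends only on the classical truncation.
\end{proof}

\subsection{Returning to ordinary schemes}

We can now prove the result on which both constructions in the introduction depend.

\begin{thm}
\label{thm:free}
For every finite group $G$ there is a reduced projective lci scheme $\wt W$ with a free action of $G$, and a $G$-equivariant coherent sheaf $\wt E$ on $\wt W$, such that
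\[
\Ext^\bullet_{\wt W}(\wt E,\wt E)=\bbC.
\]
\end{thm}

\begin{proof}
Suppose first that $G=\mu_q$, and take $Y_\kappa\subset M$ as in Lemma \ref{lem:embed}. The derived scheme $Y_\kappa$ is quasi-smooth of virtual dimension $2$, so its virtual codimension is $r=5$, and $\dim Y=\dim M-r+1$. By Proposition \ref{prop:blow}, the blow-up
\[
W=\Bl_{Y_\kappa}M
\]
is an ordinary projective lci scheme of pure dimension $7$. The same proposition gives a fully faithful functor $\Phi:\cD(Y_\kappa)\to\cD(W)$, and $E=\Phi(j_*L)$ is a coherent sheaf.

Let $\pi:\wt W\to W$ be the pullback of the torsor $\wt M\to M$, and put $\wt E=\pi^*E$. We have $\pi_*\cO_{\wt W}=\bigoplus_\chi\tau_\chi$. The line bundles $\tau_\chi$ come from $M$, so tensoring with them commutes with $\Phi$. Hence
\[
\Ext^\bullet_{\wt W}(\wt E,\wt E)\simeq\bigoplus_\chi\Ext^\bullet_W(E,E\otimes\tau_\chi)\simeq\bigoplus_\chi\Ext^\bullet_{Y_\kappa}(j_*L,j_*L\otimes\tau_\chi)=\bbC,
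\]
by Propositions \ref{prop:key} and \ref{prop:lens}.

Next we check that $W$ is reduced. As it is Cohen--Macaulay, it is enough to look at its generic points. Over $M\setminus Y$ it is smooth. Near a point of $Y$, write $Y_\kappa$ as the derived zero locus of $f_1,\dots,f_5$. These functions generate the ideal of $Y$, which needs only four generators, so after an invertible linear change we may assume that $f_5=0$. The fifth chart \eqref{eq:chart} of the blow-up is then locally $Y\times\bbA^4$. This is reduced, and it is dense in the preimage of $Y$, as required.

Now let $G$ be arbitrary. For each cyclic subgroup $K\subset G$, let $\wt W_K\to W_K$ and $E_K$ be the torsor and the sheaf on $W_K$ just constructed. Put
\[
V_K=\{f:G\to\wt W_K\mid f(kg)=kf(g)\text{ for }k\in K,\ g\in G\}\simeq(\wt W_K)^{[G:K]},
\]
with $G$ acting by right translation. Evaluation at $1$ is a $K$-equivariant morphism $V_K\to\wt W_K$, so $K$ acts freely on $V_K$. The natural morphism $V_K\to(W_K)^{K\backslash G}$ is $G$-equivariant, where $G$ permutes the factors of the target. Pulling back the exterior power of copies of $E_K$ under $\boxtimes$, with its permutation linearisation, we obtain a $G$-equivariant sheaf $F_K$ on $V_K$. As a sheaf, $F_K$ is the box product of $[G:K]$ copies of $\wt E_K$.

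Finally, put $\wt W=\prod_KV_K$, and let $\wt E$ be the box product of the $F_K$. Every element of $G$ lies in some $K$, so $G$ acts freely. The sheaf $\wt E$ is exceptional by the K\"unneth formula below.
\end{proof}

For projective schemes $Z_1$, $Z_2$ and objects $F_i,F_i'\in\cD(Z_i)$, the K\"unneth formula states that the natural map
\begin{equation}
\label{eq:kunneth}
\Ext^\bullet(F_1,F_1')\otimes\Ext^\bullet(F_2,F_2')\to\Ext^\bullet(F_1\boxtimes F_2,F_1'\boxtimes F_2')
\end{equation}
is an isomorphism. This is standard when $F_1$ and $F_2$ are perfect. In general, resolve them by bounded above complexes of vector bundles; in any fixed degree, both sides are unchanged by truncating these resolutions far enough to the left.

\begin{rmk}
If $G\neq1$, the sheaf $\wt E$ is not perfect. Otherwise $\wt E^\vee\otimes\wt E$ would be the pullback of a perfect complex on $\wt W/G$, and its Euler characteristic would be divisible by $|G|$. By contrast, a finitely generated module without higher self-extensions over a complete intersection local ring has finite projective dimension \cite{AB}. The vanishing in Theorem \ref{thm:free} is thus a global phenomenon, as one also sees from \eqref{eq:localext}.
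\end{rmk}

\section{Quotient stacks and $\bbP^\infty$-objects}
\label{sec:stacks}

In this section we deduce the existence statements in Theorems \ref{thm:intro1} and \ref{thm:intro2}.

\begin{thm}
\label{thm:stack}
Let a finite group $G$ act on a projective scheme $Z$. Then there is a projective scheme $X$ and a fully faithful exact functor $\cD([Z/G])\to\cD(X)$ taking sheaves to sheaves. If $Z$ is lci, then $X$ can be chosen to be a rational lci variety.
\end{thm}

\begin{proof}
Take $\wt W$ and $\wt E$ as in Theorem \ref{thm:free}. The diagonal action of $G$ on $Z\times\wt W$ is free, so the quotient stack
\[
X'=[(Z\times\wt W)/G]
\]
is a projective scheme. The functor $F\mapsto F\boxtimes\wt E$ on equivariant complexes defines a functor $\Psi:\cD([Z/G])\to\cD(X')$ which takes sheaves to sheaves. By \eqref{eq:kunneth}, the map
\[
\Ext^\bullet_Z(F,F')\to\Ext^\bullet_{Z\times\wt W}(F\boxtimes\wt E,F'\boxtimes\wt E),\qquad f\mapsto f\boxtimes\mathrm{id},
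\]
is an isomorphism. It is $G$-equivariant, and on invariants it is the map induced by $\Psi$. So $\Psi$ is fully faithful.

If $Z$ is lci, then so is $X'$. Embed $X'$ in a projective space $\bbP^n$, with codimension at least two everywhere. Then $X=\Bl_{X'}\bbP^n$ is a rational projective variety. By Proposition \ref{prop:blow} it is lci, and there is a fully faithful functor $\cD(X')\to\cD(X)$ taking sheaves to sheaves.
\end{proof}

\begin{thm}
\label{thm:exist}
For every $q\ge1$ there is a normal, rational, projective lci variety $X$ and a coherent sheaf $P$ on $X$ with
\[
\Ext^\bullet(P,P)\simeq\bbC[\theta],\qquad\deg\theta=q.
\]
\end{thm}

\begin{proof}
Let $G=\mu_q$ act on
\begin{equation}
\label{eq:dual}
Z_0=\Spec\bbC[z]/(z^2)
\end{equation}
by scaling $z$, and let $P_0$ be the residue field, with the trivial action. Then $\Ext_{Z_0}^\bullet(P_0,P_0)=\bbC[t]$, where $t$ has degree one and is dual to $z$. In particular $G$ acts on $t$ by a faithful character, and
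\[
\Ext^\bullet_{[Z_0/G]}(P_0,P_0)=\bbC[t]^G=\bbC[t^q].
\]
We let $X=\Bl_{X'}\bbP^n$ be the variety from the proof of Theorem \ref{thm:stack}, and $P$ the image of $P_0$.

Only normality remains to be checked. Since $X$ is Cohen--Macaulay, and smooth away from the exceptional divisor, it suffices by Serre's criterion to show that $X$ is smooth at a general point of each component of that divisor. Let $x$ be a general point of a component of $X'$, of codimension $r$ in $\bbP^n$. As $\wt W$ is reduced, $X'$ is \'etale locally at $x$ the product of $Z_0$ and a smooth variety. So its ideal has local generators $f_1,\dots,f_r$ such that, at $x$, the differential $df_1$ vanishes and $df_2,\dots,df_r$ are independent. In the $r$-th chart \eqref{eq:chart}, at a point above $x$, the equations of $X$ have differentials
\[
-u_1\,df_r\qquad\text{and}\qquad df_a-u_a\,df_r\quad(1<a<r).
\]
These are independent whenever $u_1\neq0$.
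\end{proof}

\begin{exa}
Let $R$ be a finite-dimensional commutative algebra with an action of $G$. Applied to $Z=\Spec R$, Theorem \ref{thm:stack} embeds the bounded derived category of the skew group algebra $R\rtimes G$ into that of a projective scheme. For $R=\bbC[z]/(z^m)$ and $G=\mu_q$, this is the self-injective Nakayama algebra with $q$ simple modules and Loewy length $m$. So the derived categories of all these algebras embed into those of projective lci varieties.
\end{exa}

\section{Admissibility}
\label{sec:adm}

We now show that, on a projective lci scheme, admissibility forces $q\le2$. Both remaining values occur, by \cite[Example 1.2]{KS}. The proof averages Euler characteristics of Ext-sheaves, and can be seen as a global version of Buchweitz's Herbrand difference \cite{Buc}.

We need the following finiteness theorem. It is due to Gulliksen for modules; the dependence of the operators on the defining equations is described in \cite{Eis}, and complexes are treated in \cite{AS} and \cite[\S4.1]{AG}.

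\begin{thm}[\cite{Gul,Eis,AS,AG}]
\label{thm:gull}
Let $X\subset\bbP^n$ be a closed lci subscheme with normal bundle $\cN$, and let $P\in\cD(X)$. There is a homomorphism of sheaves of graded algebras
\[
\Sym\cN\to\cExt^\bullet(P,P),
\]
with $\cN$ in degree two. Its image is central, and $\cExt^\bullet(P,P)$ is a finitely generated $\Sym\cN$-module.
\end{thm}

\begin{thm}
\label{thm:perfect}
Let $P$ be a $\bbP^{\infty,q}$-object on a projective lci scheme $X$. If $P_\theta:=\cone(\theta:P\to P[q])$ is perfect, then $q\le2$.
\end{thm}

\begin{proof}
Write $\cE^b=\cExt^b(P,P)$. Represent $\theta$ by a closed endomorphism of degree $q$ of an injective resolution of $P$. Composition with $\theta$ on either side gives morphisms of complexes
\[
\lambda,\rho:\cHom(P,P)\to\cHom(P,P)[q],\qquad\lambda(f)=\theta f,\quad\rho(f)=(-1)^{q\deg f}f\theta.
\]
Up to shift, their cones are $\cHom(P,P_\theta)$ and $\cHom(P_\theta,P)$. Both are bounded, because $P_\theta$ is perfect and $X$ is Gorenstein. So there is an integer $b_0$ such that $\lambda$ and $\rho$ induce isomorphisms $\cE^b\to\cE^{b+q}$ for all $b\ge b_0$. It follows that $\sigma=\rho^{-1}\lambda$ is an automorphism of the truncation $\cC=\tau_{\ge b_0}\cHom(P,P)$.

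For $i\gg0$ we have $\rH^i(X,\cC)=\Ext^i(P,P)$. This space vanishes unless $i=qm$, in which case it is spanned by $\theta^m$, and $\sigma$ acts on it by $(-1)^{q^2m}=(-1)^i$. Put $e=\operatorname{lcm}(2,q)$, and denote generalised $1$-eigenspaces of $\sigma$ by a subscript $1$. Then, for $i\gg0$,
\begin{equation}
\label{eq:abut}
\dim\rH^i(X,\cC)_1=
\begin{cases}
1&\text{if $e$ divides $i$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For $b\geq b_0$ let $\cF^b=(\cE^b)_1$. This is a direct summand of $\cE^b$, since the endomorphism algebra of $\cE^b$ is finite-dimensional. The hypercohomology spectral sequence of $\cC$ therefore has a direct summand
\[
E_2^{a,b}=\rH^a(X,\cF^b)\ \Longrightarrow\ \rH^{a+b}(X,\cC)_1.
\]
It is concentrated in the strip $0\le a\le\dim X$. The dimensions of its terms are bounded, because the sheaves $\cE^b$ are periodic in $b$. Hence the alternating sum of the dimensions of the terms of total degree at most $n$ changes by a bounded amount from one page to the next, and only finitely many pages differ. As $e$ is even, \eqref{eq:abut} gives
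\begin{equation}
\label{eq:average}
\sum_{b=b_0}^{n}(-1)^b\chi(X,\cF^b)=\frac ne+O(1)\qquad\text{as }n\to\infty.
\end{equation}

We now compute the left-hand side using Theorem \ref{thm:gull}. The operators in $\Sym\cN$ are central and of even degree, so they commute with $\lambda$, $\rho$ and $\sigma$. Thus $\bigoplus_k\cF^{2k}$ and $\bigoplus_k\cF^{2k+1}$ are finitely generated graded $\Sym\cN$-modules. They define coherent sheaves on the projective bundle $\operatorname{Proj}(\Sym\cN)$ over $X$. For $k\gg0$, the numbers $\chi(X,\cF^{2k})$ and $\chi(X,\cF^{2k+1})$ are the Euler characteristics of the $k$-th twists of these sheaves, so they are polynomial in $k$. Being bounded, they are eventually equal to integers $\chi_0$ and $\chi_1$.

The left-hand side of \eqref{eq:average} is therefore $\frac n2(\chi_0-\chi_1)+O(1)$. We conclude that $e(\chi_0-\chi_1)=2$, so $e=2$ and $q\le2$.
\end{proof}

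\begin{cor}
\label{cor:adm}
Let $X$ be a projective lci scheme, and let $q\ge3$.
\begin{enumerate}
\item If $P\in\cD(X)$ is a $\bbP^{\infty,q}$-object, then $\langle P\rangle$ is neither left nor right admissible.
\item For $Z_0$ as in \eqref{eq:dual}, no left or right admissible subcategory of $\cD(X)$ is equivalent to $\cD([Z_0/\mu_q])$ as a $\bbC$-linear triangulated category.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\cA\subset\cD(X)$ is a subcategory contradicting (1) or (2). In the second case, let $P\in\cA$ correspond to the residue field $P_0$. In both cases, $\Ext^\bullet(P_\theta,F)$ and $\Ext^\bullet(F,P_\theta)$ are finite-dimensional for all $F\in\cA$. For (1), this holds because they are one-dimensional when $F=P$. For (2), it holds because the cone of $t^q$ is a perfect complex over the self-injective algebra $\bbC[z]/(z^2)$.

If the inclusion of $\cA$ has a right adjoint, it follows that $\Ext^\bullet(P_\theta,\cO_x)$ is finite-dimensional for every closed point $x\in X$, so $P_\theta$ is perfect. If it has a left adjoint, then $\Ext^\bullet(\cO_x,P_\theta)$ is finite-dimensional for every $x$. Then the stalks of $P_\theta$ have finite injective dimension, and $P_\theta$ is again perfect because $X$ is Gorenstein. Either way, this contradicts Theorem \ref{thm:perfect}.
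\end{proof}

\section{Further remarks}

\subsection{Isolated singularities}
For $q\ge3$, the varieties of Theorem \ref{thm:exist} must have a singular locus of positive dimension. Indeed, suppose that $P$ is a $\bbP^{\infty,q}$-object on a projective lci scheme with isolated singularities. For $b\gg0$ the sheaf $\cE^b=\cExt^b(P,P)$ has finite support, and $\Ext^b(P,P)=\rH^0(X,\cE^b)$. By Theorem \ref{thm:gull}, the map $\cN\otimes\cE^{b-2}\to\cE^b$ is surjective for $b\gg0$. Taking $b$ to be a large multiple of $q$, we see that $q$ divides $2$.

\subsection{Beyond complete intersections}
The proof of Theorem \ref{thm:perfect} depends on the operators of degree two provided by the lci hypothesis. We do not know whether a $\bbP^{\infty,q}$-object with $q\ge3$ can generate an admissible subcategory on a projective scheme with worse singularities.

\subsection{Positive characteristic}
Proposition \ref{prop:key} uses characteristic zero in an essential way. In characteristic $p$, the classes $\eta^{pn}$ and $\eta^{pn-1}\xi$ survive in the spectral sequence, so $j_*L$ has infinitely many self-extensions. Our method therefore does not decide whether Theorems \ref{thm:free} and \ref{thm:exist} hold in that setting.

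\appendix

\section{Square-zero extensions and derived blow-ups}
\label{app}

Here we recall two constructions from derived algebraic geometry, in the form in which they are used above. Nothing in this appendix is new.

Let $Y$ be a scheme, $\cJ$ a quasi-coherent complex concentrated in non-positive degrees, and $k:\bbL_Y\to\cJ[1]$ a morphism. The derivations $k$ and $0$ define two ring maps from $\cO_Y$ to the split extension $\cO_Y\oplus\cJ[1]$. Their homotopy fibre product is the structure sheaf of a derived scheme $Y'$, the \emph{square-zero extension} defined by $k$. It comes with a closed immersion $j:Y\hookrightarrow Y'$ and a triangle
\[
j_*\cJ\to\cO_{Y'}\to j_*\cO_Y.
\]
The construction is local on $Y$, and for $k=0$ it gives $\cO_{Y'}\simeq\cO_Y\oplus\cJ$.

\begin{prop}[{\cite[\S1.4]{TV}, \cite[Chapter 1]{GR}}]
\label{prop:lift}
Let $f:Y\to\cX$ be a morphism to a smooth algebraic stack.
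\begin{enumerate}
\item The morphism $f$ extends to $Y'$ if and only if the composition
\[
f^*\bbL_\cX\to\bbL_Y\xrightarrow{k}\cJ[1]
\]
is zero.
\item Let $g:\cX\to\cS$ be a morphism to a smooth algebraic stack. If $gf$ extends to $Y'$ and $\Hom(f^*\bbL_{\cX/\cS},\cJ[1])=0$, then $f$ extends to $Y'$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the obstruction theory of algebraic stacks, for which we refer to the sources above. In the situation of (2), part (1) shows that the obstruction for $f$ vanishes on $f^*g^*\bbL_\cS$. By the transitivity triangle it factors through $f^*\bbL_{\cX/\cS}$, so it is zero.
\end{proof}

\begin{exa}
\label{exa:lift}
If $G$ is finite, then $\bbL_{BG}=0$, so every $G$-torsor extends to $Y'$. If $f:Y\to B\bbG_m$ classifies a line bundle $L$, then $f^*\bbL_{B\bbG_m}=\cO_Y[-1]$, and its map to $\bbL_Y$ is the Atiyah class of $L$; see \cite[Appendix A]{STV}. Up to sign, the image of this class in $\rH^1(Y,\Omega_Y)$ is $c_1(L)$. So for $Y'=Y_\kappa$ as in \S\ref{sec:thick}, the obstruction to extending $L$ is $\pm\ob_\kappa(L)$.
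\end{exa}

Next, let $M$ be a smooth projective variety and $Z\hookrightarrow M$ a closed immersion of a quasi-smooth derived scheme. Locally on $M$, it is the derived zero locus of functions $f_1,\dots,f_r$. The virtual codimension $r$ is locally constant on $Z$.

Khan and Rydh \cite[\S4.1]{KR} construct a blow-up $B=\Bl_ZM\to M$, which is an isomorphism away from $Z$ and agrees with the usual blow-up if $Z$ is an ordinary scheme. Locally it is the derived pullback of $\Bl_0\bbA^r$ along $(f_1,\dots,f_r)$. Thus, after shrinking $M$, it is covered by $r$ charts, the $k$-th of which is the derived zero locus
\begin{equation}
\label{eq:chart}
\{f_a-u_af_k=0\text{ for }a\ne k\}\subset M\times\bbA^{r-1}.
\end{equation}
The exceptional divisor $i:D\hookrightarrow B$ is the derived zero locus of a section of a line bundle $\cO(D)$. It is a $\bbP^{r-1}$-bundle $p:D\to Z$, and $\cO(-D)|_D=\cO_D(1)$.

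The first part of the next statement is Khan's extension \cite{Kha} of Orlov's blow-up theorem \cite{Orl}.

\begin{prop}
\label{prop:blow}
Assume that $r\ge2$ everywhere.
\begin{enumerate}
\item The functor $\Phi=i_*p^*:\cD(Z)\to\cD(B)$ is fully faithful, takes sheaves to sheaves, and commutes with tensoring by line bundles pulled back from $M$.
\item If every connected component of the classical truncation of $Z$ has dimension at most $\dim M-r+1$, then $B$ is an ordinary projective lci scheme of pure dimension $\dim M$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $p$ is flat and $i$ is a closed immersion, $\Phi$ is exact for the standard t-structures and preserves coherence. Compatibility with line bundles is the projection formula. For $F\in\cD(Z)$, the divisor $D$ gives a triangle
\[
p^*F\otimes\cO_D(1)[1]\to i^*i_*p^*F\to p^*F.
\]
As $r\ge2$, we have $p_*\cO_D(-1)=0$ and $p_*\cO_D=\cO_Z$. Applying $\Ext^\bullet(-,p^*F')$ and using adjunction, we obtain $\Ext^\bullet(\Phi F,\Phi F')\simeq\Ext^\bullet(F,F')$. This proves (1).

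Under the assumption of (2), the underlying space of $B$ has dimension at most $\dim M$. The $r-1$ equations in \eqref{eq:chart} then form a regular sequence at each point of their zero set, so the charts are ordinary lci schemes of pure dimension $\dim M$. By the local description, $B\to M$ is proper and $\cO(-D)$ is relatively ample. Hence $B$ is projective.
\end{proof}

\begin{thebibliography}{KKP24}

\bibitem[AG15]{AG}
D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015), 1--199.

\bibitem[AB00]{AB}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem[AS98]{AS}
L.~L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra \textbf{204} (1998), 684--710.

\bibitem[BLS16]{BLS}
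D.~Bergh, V.~A. Lunts and O.~M. Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016), 2535--2568.

\bibitem[Buc21]{Buc}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[Eis80]{Eis}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[GR17]{GR}
D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Gul74]{Gul}
T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem[HT06]{HT}
D.~Huybrechts and R.~Thomas, \emph{$\bbP$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

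\bibitem[KKP24]{KKP}
M.~Kalck, C.~Klapproth and N.~Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}, preprint, 2024.

\bibitem[KP26]{KP}
M.~Kalck and N.~Pavic, \emph{Categorical absorptions of cone singularities}, with an appendix by the authors and Y.~Kawamata, arXiv:2607.25406.

\bibitem[KPS21]{KPS}
M.~Kalck, N.~Pavic and E.~Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}, Mosc. Math. J. \textbf{21} (2021), 567--592.

\bibitem[KK14]{KK}
M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem[Kha20]{Kha}
A.~A. Khan, \emph{Algebraic K-theory of quasi-smooth blow-ups and cdh descent}, Ann. H. Lebesgue \textbf{3} (2020), 1091--1116.

\bibitem[KR18]{KR}
A.~A. Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

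\bibitem[KA79]{KA}
S.~L. Kleiman and A.~B. Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[KS23]{KS}
A.~Kuznetsov and E.~Shinder, \emph{Categorical absorptions of singularities and degenerations}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2023), Article 12.

\bibitem[Orl92]{Orl}
D.~O. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[STV15]{STV}
T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015), 1--40.

\bibitem[Ser58]{Ser}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

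\bibitem[TV08]{TV}
B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\end{thebibliography}

\end{document}
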